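# Optimal photon budget for the spatial characterization of polarization entanglement with a time-stamping camera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-stamping cameras resolve polarization entanglement between millions of pixel pairs, but existing analyses need many coincidences in every pair they resolve. Here we determine how many coincidences are needed to certify a CHSH violation, or entanglement, in a field of $K$ pixel pairs with an arbitrary unknown polarization pattern. If the mean CHSH excess or mean negativity is $\varepsilon$, the optimal number is $K^{1-\Theta(\sqrt\varepsilon)}/\sqrt\varepsilon$ for $\varepsilon\ge 1/\ln^2K$, and of order $K/(\varepsilon^2\ln^3K)$ below that. Ordinary polarization analyzers attain these rates, and collective quantum measurements cannot improve them. For unpolarized beams scrambled by unknown birefringence we find the exact cost of certifying a CHSH violation: it scales as $K^{1/2}$, $K^{2/3}$, $K^{3/4}$ or $K^{5/6}$, in explicit regions of state space. All results are analytical.

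## I. Introduction

Polarization entanglement is increasingly distributed over many spatial modes at once. The state generally changes from mode to mode, so a detector that sums over the field can see a separable mixture even when every mode carries a Bell state. Characterization then has to be spatially resolved, and the number of detected pairs becomes the limiting resource.

Ianzano et al. [1] showed that an intensified Tpx3Cam can do this. They measured $S=2.78\pm0.02$ and evaluated the Clauser-Horne-Shimony-Holt (CHSH) parameter for 81 pairs of subareas, using about $10^9$ recorded photons. Gao et al. [2] performed tomography on about $2.6\times10^6$ spatial modes, and C. Li et al. [3] mapped a full down-conversion field. More recently, metasurfaces have been used to apply many polarization settings in parallel [4,5]. These methods estimate a state or an $S$-value in each resolved region. With $K$ regions and accuracy $\varepsilon$, shot noise sets a cost of order $K/\varepsilon^2$ coincidences.

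Several ideas from other areas suggest that certification can be cheaper. Equality of labelled quantum states can be tested with fewer copies than labels [6], and quantum ensembles can be compared through their $k$-copy moments [7]. Randomized measurements give access to local-unitary invariants of a single state, including quadratic and cubic entanglement witnesses and the $S$-value [8–10]. In statistics, moment matching, Chebyshev polynomials and pilot estimates are standard tools for sparse data [11–13]. The closest statistical problem is testing whether many Gaussian means are all nonpositive [14,15]. We take our moment-matching construction from that work, where the bounds of Ref. [15] leave a logarithmic gap.

Here we obtain upper and lower bounds on the photon budget for spatially resolved certification (Theorem 1), and exact exponents (Theorems 2 and 3). At any fixed mean violation, the required number of coincidences *per pixel pair* tends to zero as the resolution grows. To our knowledge, these rates and exponents are new. The main technical steps are a matrix Chebyshev witness that remains effective at the boundary of the nonviolating states, and a classification of the states that nonviolating ensembles can imitate.

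## II. Measurement setup

### A. Entangled-photon source

We call a pair of pixels, one for each photon, a *cell*. Cell $c=1,\dots,K$ receives a fraction $w_c$ of the coincidences and carries a two-qubit state $\rho_c$, which includes any accidental background. The source is stationary. An exposure with $n$ coincidences on average gives independent Poisson counts with means $nw_c$.

Both $\rho_c$ and $w_c$ are unknown. We assume only that $w_c\le\kappa/K$ for a fixed $\kappa\ge1$. Any illumination profile known to within a constant factor reduces to this case by randomly splitting the bright cells, which at most doubles $K$. We write
$$m=n/K,\qquad X_c=Kw_c\rho_c,\qquad L=\ln K .$$

Let $T_{ij}=\mathrm{Tr}(\rho\,\sigma_i\otimes\sigma_j)$ have singular values $t_1\ge t_2\ge t_3$. The largest CHSH value of $\rho$ is $S=2\sqrt{t_1^2+t_2^2}$ [16], and $\rho$ is separable exactly when its partial transpose $\rho^\Gamma$ is positive semidefinite [17]. We treat the CHSH excess and the negativity together:
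$$g(\rho)=(S-2)_+\qquad\text{or}\qquad g(\rho)=\big(-\lambda_{\min}(\rho^\Gamma)\big)_+ .$$
In both cases $\mathcal C=\{\rho:g(\rho)=0\}$ is compact, convex and invariant under local unitaries. We will use the invariants
$$u=\sum_it_i^2,\qquad d=-\det T,\qquad f=\sum_{i<j}t_i^2t_j^2 .$$

A state is *unpolarized* if both marginals are maximally mixed. Averaging any state with its spin flip gives an unpolarized state with the same $T$, and preserves separability. Unpolarized states have the following description [18]. For $d\ge0$ the allowed triples are those with $t_1+t_2-t_3\le1$. For $d<0$ they are those with $t_1+t_2+t_3\le1$. The state is separable exactly when $t_1+t_2+t_3\le1$.

Two consequences hold for all states:
$$S\le2\ \Rightarrow\ u\le\tfrac32,\qquad\qquad S\ge2\ \Rightarrow\ u\ge \tfrac12S^2-1. \tag{1}$$
The first follows by adding the three inequalities $t_i^2+t_j^2\le1$. The second follows from $t_3^2\ge(t_1+t_2-1)^2\ge t_1^2+t_2^2-1$, where the last step is $(1-t_1)(1-t_2)\ge0$.

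### B. Time-stamping camera

Each pair is analyzed in one of the nine Pauli settings $(i,j)$, chosen uniformly at random. The camera records the cell and the outcomes $a,b=\pm1$. The snapshot [19]
$$\hat\rho=\tfrac14(I+3a\sigma_i)\otimes(I+3b\sigma_j)$$
has mean $\rho_c$ and Frobenius norm 5. Taking 36 equal exposures behind wave plates and single-port polarizers gives the same Poisson count statistics. We assume trusted analyzers and fair sampling.

A certification test must distinguish
$$H_0:\ g(\rho_c)=0\ \text{ for all }c,\qquad\qquad H_1:\ \sum_cw_c\,g(\rho_c)\ge\varepsilon .$$
Let $n^*$ be the least $n$ for which both error probabilities can be made at most $1/3$. In this definition we allow any joint quantum measurement on the polarizations of all detected pairs, given their cells.

**Theorem 1.** *For either choice of $g$ there are constants $a_1,a_2,b>0$, depending only on $\kappa$, such that for all $L\ge7$*
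$$a_1\frac{K^{1-56\sqrt\varepsilon}}{\sqrt\varepsilon}\le n^*\le a_2\frac{K^{1-b\sqrt\varepsilon}}{\sqrt\varepsilon}\qquad\text{if } L^{-2}\le\varepsilon\le\tfrac1{49},$$
$$a_1\frac{K}{\varepsilon^2L^3}\le n^*\le a_2\frac{K}{\varepsilon^2L^3}\qquad\text{if } 0<\varepsilon\le L^{-2}.$$
*The upper bounds are attained with the nine Pauli settings.*

The lower bounds are proved in Sec. III A and the upper bounds in Sec. IV A.

## III. Theoretical limits

### A. Benchmarking: an ideal quantum detector

Take uniform illumination and the Werner states
$$\rho(p)=p\,\Psi+(1-p)\frac{I-\Psi}{3},$$
where $\Psi$ is the singlet projector. Each pair can be re-prepared from the outcome of the measurement $\{\Psi,I-\Psi\}$. All the information in a cell is therefore contained in two independent Poisson counts with means $mp$ and $m(1-p)$.

Put $p_0=(1+3/\sqrt2)/4$ for the CHSH problem and $p_0=1/2$ for entanglement. Then $g=0$ for $1/4\le p\le p_0$, and $g\ge p-p_0$ for $p>p_0$. Fix an integer $k\ge1$ with $h=4\varepsilon k^2\le1/10$, and parametrize $p=p_0+h(x-1)$.

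Let $\tau_k$ be the Chebyshev polynomial, so that $\tau_k(\cos\theta)=\cos k\theta$. Put $x_j=\cos(\pi j/k)$ for $j=0,\dots,k$, and $x_*=\cosh(1/k)$. Lagrange interpolation gives
$$Q(x_*)=\sum_j\ell_j\,Q(x_j)$$
for every polynomial $Q$ of degree at most $k$, and $\ell_j$ has sign $(-1)^j$. The choices $Q=1$ and $Q=\tau_k$ give $\sum\ell_j=1$ and $\sum|\ell_j|=\cosh1$. With $N=(1+\cosh1)/2$, the probability measures
$$\nu=\frac1N\sum_{j\ \rm even}\ell_j\delta_{x_j},\qquad \mu=\frac1N\Big(\delta_{x_*}+\sum_{j\ \rm odd}|\ell_j|\delta_{x_j}\Big)$$
therefore have the same first $k$ moments.

A field whose cells are drawn independently from $\nu$ satisfies $H_0$. Under $\mu$, each cell lies at $x_*$ with probability $1/N>3/4$, and there $g\ge h/(2k^2)=2\varepsilon$. By Hoeffding's inequality, $H_1$ then holds except with probability $e^{-K/8}$.

Let $\Lambda_x$ be the likelihood ratio of one cell's counts relative to $x=0$. For Poisson counts,
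$$\mathbb E_0[\Lambda_x\Lambda_y]=\exp\frac{mh^2xy}{\bar p(1-\bar p)},\qquad \bar p=p_0-h .$$
Here $1/[\bar p(1-\bar p)]\le6$ and $x_*^2<2.4$. Expand the exponential and integrate against $\mu-\nu$ in both variables. The terms of order at most $k$ vanish, and each remaining moment difference is at most $2x_*^j$ in modulus. By Cauchy-Schwarz, the total variation distance $\Delta$ for one cell obeys
$$\Delta^2\le\frac14\,\mathbb E_0\Big[\int\Lambda_x\,d(\mu-\nu)\Big]^2\le\sum_{j>k}\frac{(15mh^2)^j}{j!}\le\sum_{j>k}\Big(\frac{15e\,mh^2}{k}\Big)^j .$$
If $m\le kK^{-4/k}/(82h^2)$, then $\Delta^2\le K^{-4}$. The two fields are then within distance $K\Delta\le1/K$, and no test succeeds. Hence
$$n^*\ge\frac{K^{1-4/k}}{1312\,\varepsilon^2k^3}.$$
Choose $k=\lfloor\frac17\min(L,\varepsilon^{-1/2})\rfloor$. Then $h\le 4/49$ and $k\ge\frac1{14}\min(L,\varepsilon^{-1/2})$, which gives both lower bounds of Theorem 1. ∎

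### B. Benchmarking: repeated coincidences in one cell

In a sparse exposure, what matters is how many pairs must arrive in the same cell. Call an ensemble $\mu$ of states *$k$-imitable* if some ensemble $\nu$ supported on $\mathcal C$ satisfies
$$\int\rho^{\otimes k}d\mu=\int\rho^{\otimes k}d\nu .$$

**Lemma.** *Fix $k\ge2$.*

*(a) If $\mu$ is $(k-1)$-imitable, then certifying a uniformly illuminated field drawn cell by cell from $\mu$ requires $\Omega(K^{1-1/k})$ coincidences.*

*(b) Suppose $P(X)=\mathrm{Tr}(WX^{\otimes k})$ is nonpositive on $\mathcal C$, and fix $\eta>0$. Then $O(K^{1-1/k})$ coincidences certify every field with $K^{-1}\sum_cP(X_c)\ge\eta$.*

*Proof.* (a) Cells with fewer than $k$ pairs have the same averaged state under $\mu$ and $\nu$. The trace distance between the two experiments is therefore at most $K\Pr[\mathrm{Poisson}(m)\ge k]\le Km^k/k!$.

(b) Divide the exposure into $k$ equal parts. Let $\hat X_j$ be $k/m$ times the sum of a cell's snapshots in part $j$. These matrices are independent, have mean $X_c$, and satisfy $\mathbb E\|\hat X_j\|_F^2\le\kappa^2+25\kappa k/m$. Thus $\mathrm{Tr}(W\hat X_1\otimes\cdots\otimes\hat X_k)$ is unbiased for $P(X_c)$, with variance $O(m^{-k})$ for $m\le1$. Its average over cells has variance $O(1/(Km^k))$. Comparing this average with $\eta/2$ succeeds once $Km^k$ exceeds a constant. ∎

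Let $\varepsilon_k$ be the maximum of $\int g\,d\mu$ over $k$-imitable ensembles.

**Theorem 2.** *For uniform illumination and fixed $\varepsilon$ with $\varepsilon_k<\varepsilon<\varepsilon_{k-1}$, we have $n^*=\Theta(K^{1-1/k})$. For the CHSH problem, $\varepsilon_1=2\sqrt2-2$ and $\varepsilon_2=\sqrt2-1$.*

*Proof.* For the lower bound, apply (a) to an ensemble attaining $\varepsilon_{k-1}$. By the law of large numbers, the field satisfies $H_1$ with probability tending to one.

For the upper bound, note that the set $\{\int\rho^{\otimes k}d\mu:\int g\,d\mu\ge\varepsilon\}$ is compact and convex. It is disjoint from the convex hull of $\{\rho^{\otimes k}:\rho\in\mathcal C\}$. A separating hyperplane supplies the polynomial in (b), with constants absorbed using $\mathrm{Tr}\rho=1$.

To evaluate thresholds, we average ensembles over local unitaries, after which only invariant polynomials matter. On unpolarized states these are polynomials in $T$, determined by their values on diagonal matrices. There they are symmetric under permutations and under pairs of sign changes. They are therefore generated by $u,d,f$, of degrees $2,3,4$. This gives the following criterion.

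> (M) Two locally averaged ensembles of unpolarized states have equal $k$-copy moments if and only if they agree on all monomials in $u,d,f$ of degree at most $k$.

There is no invariant of degree one, so $\varepsilon_1=\max g=2\sqrt2-2$.

The ratio $(S-2)/(S^2/2-1)$ increases on $[2,2\sqrt2]$, so Eq. (1) gives $g\le(2\sqrt2-2)u/3$ for every state. A 2-imitable ensemble has mean $u\le3/2$, and hence $\varepsilon_2\le\sqrt2-1$. Equality holds for the locally averaged ensemble that is half Bell states and half $I/4$. By (M), it is imitated by the Werner state with $u=3/2$. ∎

## IV. Entanglement characterization with a fast camera

### A. Data processing

The test for Theorem 1 has five steps: *i*) linearizing the criterion, *ii*) taking a pilot estimate, *iii*) rescaling, *iv*) applying a Chebyshev witness and *v*) averaging over cells. It uses a degree $k$, chosen at the end, and the resolution
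$$\delta=\varepsilon k^2/96 .$$

**I. Linearization.** We construct a Hermitian $12\times12$ matrix $A(X)$, linear in $X$, such that
$$\lambda_{\max}\big(A(X_c)\big)_+=g_c:=Kw_c\,g(\rho_c).$$
For entanglement, take $A=(-X^\Gamma)\oplus0_8$. For CHSH, define $F:\mathbb R^3\to\mathbb R^{3\times3}$ by $Fv=T(X)[v]_\times$, where $[v]_\times$ is the cross-product matrix. For a state and a unit vector $v$ we have $\|Fv\|_F^2=u-|Tv|^2$, so $\|F\|^2=t_1^2+t_2^2$. We can therefore take
$$A=2\begin{pmatrix}0&F\\F^{\mathsf T}&0\end{pmatrix}-2(\mathrm{Tr}X)\,I_{12}.$$

Fix $R\ge1$ such that $\kappa\|A(\hat\rho)\|\le R$ for all 36 snapshots. Then $\|A(X_c)\|\le R$.

**II. Pilot estimate.** We need Hermitian matrices $\tilde A_c$ with
$$\|A(X_c)-\tilde A_c\|\le\delta\quad\text{for all }c. \tag{2}$$
If $\delta\ge R$, take $\tilde A_c=0$. No data are needed in this case.

Otherwise, take a separate exposure with $m_0K$ coincidences on average, and let $\tilde A_c=m_0^{-1}\sum A(\hat\rho)$, summed over the cell's events. The real and imaginary parts of each entry are compound Poisson variables, with jumps at most $R/m_0$ and variance at most $R^2/m_0$. By Bernstein's inequality, each deviates from its mean by more than $\delta/24$ with probability at most $2\exp[-m_0\delta^2/(1728R^2)]$. A union bound shows that $m_0=O(R^2L/\delta^2)$ ensures Eq. (2) with probability at least $11/12$.

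From now on we condition on a pilot satisfying Eq. (2). If some $\tilde A_c$ has an eigenvalue above $\delta$, that cell lies outside $\mathcal C$ and we certify immediately. We may thus assume $\tilde A_c\le\delta I$ for every cell.

**III. Rescaling.** Dropping the cell index on matrices, define
$$B=(|\tilde A|+\delta I)^{-1/2},\qquad M=B\,A(X)\,B .$$
Equation (2) gives $-B^{-2}\le A(X)\le B^{-2}$, so $\|M\|\le1$. Under $H_0$ we also have $M\le0$.

Now suppose $g_c>0$, and let $v$ be a unit top eigenvector of $A(X)$. We have $|\tilde A|\le2\delta I-\tilde A$ and $v^\dagger\tilde Av\ge g_c-\delta$. It follows that $v^\dagger B^{-2}v\le4\delta$. Evaluating $M$ on the vector $B^{-1}v$ gives
$$\lambda_{\max}(M)\ge \frac{g_c}{4\delta}. \tag{3}$$
The rescaling thus magnifies any violation while keeping the whole spectrum in $[-1,1]$. It requires no spectral gap.

**IV. Chebyshev witness.** Let
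$$q(x)=\frac{\tau_k(1+2x)-1}{2k^2}=\sum_{j=1}^kq_jx^j .$$
All roots of $\tau_k(1+2x)$ are negative, so $q_j\ge0$. Moreover, $q_1=1$ and $\sum_jq_j\le6^k/(2k^2)$. Consequently $q(x)\ge x$ for $x\ge0$, while $-k^{-2}\le q\le0$ on $[-1,0]$.

Put $P_c=4\delta\,\mathrm{Tr}\,q(M)$. Under $H_0$ every $P_c\le0$. In general, Eq. (3) gives
$$P_c\ge g_c-\frac{48\delta}{k^2}=g_c-\frac\varepsilon2 .$$
The average of $P_c$ over cells is therefore at least $\varepsilon/2$ under $H_1$.

**V. Averaging.** Divide the main exposure, with $mK$ coincidences on average, into $k$ equal parts. In each cell form
$$\hat M_j=\frac km\sum_{\text{part }j}B\,A(\hat\rho)\,B,\qquad Y_c=4\delta\,\mathrm{Re}\sum_{j=1}^kq_j\,\mathrm{Tr}(\hat M_1\cdots\hat M_j).$$
The $\hat M_j$ are independent with mean $M$, so $\mathbb EY_c=P_c$. Since $\|B\|^2\le1/\delta$, the compound Poisson variance formula gives
$$\mathbb E\|\hat M_j\|_F^2\le V:=12\Big(1+\frac{kR^2}{m\delta^2}\Big).$$
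We also have $|\mathrm{Tr}(\hat M_1\cdots\hat M_j)|\le\sqrt{12}\prod_i\|\hat M_i\|_F$. Minkowski's inequality then gives
$$\mathbb EY_c^2\le\Big(4\delta\,\frac{6^k}{2k^2}\Big)^2 12\,V^k=\frac{\varepsilon^2}{192}(36V)^k .$$

We certify when $K^{-1}\sum_cY_c>\varepsilon/4$. The cells are independent, so by Chebyshev's inequality either error has probability at most $(36V)^k/(12K)$. Choose
$$k\le k_*=\Big\lfloor\frac{L}{\ln864}\Big\rfloor,\qquad m=\frac{864\,kR^2K^{-1/k}}{\delta^2}.$$
Then $36V=432+\frac12K^{1/k}\le K^{1/k}$. Including the pilot, each error probability is at most $1/6$.

It remains to fix $k$. Let $k_\varepsilon=\lceil\sqrt{96R/\varepsilon}\,\rceil$.

If $k_\varepsilon\le k_*$, which forces $\varepsilon>L^{-2}$, take $k=k_\varepsilon$. Then $\delta\ge R$, no pilot is needed, and
$$n\le864\,kK^{1-1/k}\le a_2K^{1-b\sqrt\varepsilon}/\sqrt\varepsilon .$$

Otherwise take $k=k_*$. Then
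$$n=K(m+m_0)=O(KL/\delta^2)=O\big(K/(\varepsilon^2L^3)\big).$$
In this second case $\varepsilon=O(L^{-2})$. If also $\varepsilon\ge L^{-2}$, the two expressions in Theorem 1 agree up to a constant. This proves the upper bounds. ∎

### B. Bell's inequality violation with less than one coincidence per cell

The constants above are large. For strongly violating sources there is a simpler test with small constants.

Call a cell *usable* if some setting occurs at least twice in it. In each usable cell, choose one such setting at random, choose two of its events, and multiply their four outcomes. By symmetry the chosen setting is uniform. Conditional on the set of $J$ usable cells, the products are therefore independent signs with means $u(\rho_c)/9$. Under $H_0$ these means are at most $1/6$, by Eq. (1).

We certify a CHSH violation when the average product exceeds
$$\frac16+\sqrt{\frac{2\ln(1/\alpha)}{J}} .$$
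Hoeffding's inequality bounds the false-certification probability by $\alpha$, for any illumination profile.

Suppose every cell has $S\ge2.78$, the value reported in Ref. [1], in its own unknown polarization frame. Equation (1) gives $u\ge2.864$, so the mean product exceeds $1/6$ by at least $0.1515$. With $\alpha=10^{-6}$, the test succeeds with probability at least $0.99$ whenever
$$J\ge\frac{2\big(\sqrt{\ln10^6}+\sqrt{\ln100}\big)^2}{0.1515^2}.$$
This holds for $J\ge3000$.

For uniform illumination, $J$ is binomial with mean
$$K\big[1-e^{-9\lambda}(1+\lambda)^9\big],\qquad\lambda=\frac{n}{9K}.$$
In both rows of Table I this mean exceeds 3300. A Chernoff bound then gives $\Pr[J<3000]<10^{-5}$.

**Table I.** Calculated budgets that suffice at significance $10^{-6}$ with success probability above 98%, for uniform illumination.

| Regions, at single-pixel resolution | $K$ | Coincidences | Per cell |
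|---|---|---|---|
| $42^2\times30^2$ pixels, as in Ref. [1] | $1.6\times10^6$ | $3.1\times10^5$ | 0.20 |
| Two halves of a $256\times256$ sensor | $1.1\times10^9$ | $8\times10^6$ | 0.0075 |

### C. Position dependent Bell analysis

Finally, consider a source state $\rho\notin\mathcal C$ that reaches cell $c$ after an arbitrary unknown local unitary $U_c\otimes V_c$. This describes uncompensated birefringence. We replace $H_1$ by this family of fields and leave $H_0$ unchanged. For $0<s=u-1\le1/2$, define
$$d_-=s\sqrt{1-s},\qquad d_+=\min\Big(\frac{\sqrt s}{2},\ s+\frac{s^{3/2}}2\Big),\qquad \ell(d)=s+\frac{(d_-+d_+)d-d_-d_+}{s}.$$

**Theorem 3.** *For every fixed $\rho\notin\mathcal C$, the optimal budget is $\Theta(K^{1-1/k})$ for an integer $k\ge2$. We have $k\le4$ for entanglement and $k\le6$ for CHSH. For unpolarized $\rho$, the value of $k$ is given by the first applicable row of the relevant column below. In particular, $k=5$ never occurs for these states.*

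| $k$ | Budget | Entanglement | CHSH violation |
|---|---|---|---|
| 2 | $K^{1/2}$ | $u>1$ | $u>3/2$ |
| 3 | $K^{2/3}$ | $u+18d>1$ | $s>\sqrt2\,d$ |
| 4 | $K^{3/4}$ | all remaining states | $d<d_-$ or $f>\ell(d)$ |
| 6 | $K^{5/6}$ | none | all remaining states |

*Proof.* Let $k$ be the least degree at which the Haar-random local orbit of $\rho$ is not imitable. Its mean state is $I/4$, so $k\ge2$. Part (a) of the Lemma gives the lower bound.

Separation followed by local averaging gives an invariant homogeneous polynomial $P$ of degree $k$ that is nonpositive on $\mathcal C$ and positive at $\rho$. By Jensen's inequality, $K^{-1}\sum_c(Kw_c)^kP(\rho)\ge P(\rho)$, so part (b) gives the upper bound. Conversely, any invariant witness of degree at most $j$ rules out $j$-imitation. It remains to find $k$.

*General bounds.* A two-qubit state is entangled exactly when $\det\rho^\Gamma<0$ [20], and this polynomial has degree 4. The condition $S\le2$ says that all eigenvalues of $(1-u)I+T^{\mathsf T}T$ are nonnegative. This holds exactly when their three elementary symmetric polynomials are nonnegative. These polynomials have degrees at most 2, 4 and 6.

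*Entanglement.* For a separable state, $t_1+t_2+t_3\le1$. The inequality $(\sum t_i)(\sum_{i<j}t_it_j)\ge9t_1t_2t_3$ then gives
$$u+18|d|\le1. \tag{4}$$
This supplies the witnesses of degrees 2 and 3.

If $u\le1$, the separable triple $(\sqrt u,0,0)$ imitates $\rho$ at degree 2, by (M). An entangled unpolarized state has $u>1/3$ and $d\ge0$. If also $u+18d\le1$, then $(u,d)$ lies in the triangle with vertices $(0,0)$, $(1,0)$ and $(1/3,1/27)$. All three vertices come from separable states, so $\rho$ is 3-imitable.

*CHSH, degrees 2 and 3.* Equation (1) supplies the quadratic witness. If $u\le3/2$, the Werner state with the same $u$ lies in $\mathcal C$ and imitates $\rho$ at degree 2.

Next we show that $s\le\sqrt2d$ on $\mathcal C$. For $s\le0$ this is trivial if $d\ge0$, and follows from Eq. (4) if $d<0$. For $s>0$ we have $d\ge0$, and membership of $\mathcal C$ means $t_3^2\ge s$. Three numbers that are at least $s$ and sum to $1+s$ have product at least $s^2(1-s)$. Hence
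$$d\ge d_-\ge s/\sqrt2\qquad\text{on }\mathcal C\text{ when }s>0. \tag{5}$$

Conversely, suppose $\rho$ has $0<s\le1/2$ and $d\ge s/\sqrt2$. The ensemble of the triples $(1,0,0)$ and $(1,1,1)/\sqrt2$, with weights $1-2s$ and $2s$, has mean invariants $(u,\,s/\sqrt2)$. The Werner state gives $(u,\,(u/3)^{3/2})$. Since $d\le(u/3)^{3/2}$, a mixture of these ensembles imitates $\rho$ at degree 3.

*CHSH, degrees 4 and 5.* Matching both $u$ and $u^2$ forces the imitating ensemble onto the slice of $\mathcal C$ with $u=1+s$. The only new monomial of degree 5 is $ud$, and on this slice it is matched along with $d$. Thus 4-imitability and 5-imitability are equivalent. Both hold exactly when $(d,f)$ lies in the convex hull of the slice.

On $u=1+s$ we have the identity
$$\prod_i(t_i^2-s)=d^2-sf+s^2. \tag{6}$$
The states with $t_3^2=s$ therefore trace an arc of the parabola $f=s+d^2/s$. On it, $d=\sqrt s\,t_1t_2$ and $t_1^2+t_2^2=1$. The constraints $t_2\ge t_3$ and $t_1+t_2-t_3\le1$ give exactly $d_-\le d\le d_+$. The chord joining the ends of this arc is $f=\ell(d)$.

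We claim that the whole slice satisfies $d\ge d_-$ and $f\le\ell(d)$. The first inequality is Eq. (5). For $d\le d_+$, the second follows from Eq. (6), since the slice lies on or below the parabola. For $d>d_+$ there are two cases.

- If $d_+=s+s^{3/2}/2$, we use $256\det\rho=s^2+8d-4f\ge0$, valid for unpolarized states. This is an equality at the end of the arc, and bounds $f$ by a line of slope 2. The chord has slope $\sqrt{1-s}+1+\sqrt s/2$, which is at least 2 for $s\le1/2$.

- If $d_+=\sqrt s/2$, consider triples whose squares are $(x,x,z)$, with $2x+z=u$ and $s\le z\le u/3$. Along this curve $d$ increases from $d_+$ to its maximum, and $\mathrm df/\mathrm dd=2\sqrt z\le\sqrt2$. The chord has slope $\sqrt{1-s}+1/(2\sqrt s)\ge\sqrt2$, so the curve lies below it. Any triple with the same $u$ and $d$ has $f$ at most the value $f_0$ on the curve. Indeed,
$$\prod_i(y-t_i^2)=(y-x)^2(y-z)+(f-f_0)\,y .$$
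If $f>f_0$, the right side is positive for all $y\ge z$. This would force $t_1^2<z\le u/3$, which is impossible.

The claim follows. A violating state with $d<d_-$ or $f>\ell(d)$ lies outside the convex hull, so it has $k\le4$.

Every other violating state has $t_3^2<s<t_2^2$, because $t_3^2<s$ together with $t_2^2\le s$ would imply $d<d_-$. By Eq. (6), such a state lies above the parabola, and by assumption it lies on or below the chord. It is therefore in the convex hull of the arc. It is 5-imitable, so $k=6$. ∎

All four CHSH regimes occur. Every violating Werner state has $k=2$. Dephased Bell states $(t_1,t_2,t_3)=(1,\gamma,\gamma)$ with $0<\gamma\le1/2$ have $k=3$. The triple $(3/4,3/4,1/2)$ has $k=4$, and $(0.8,\,0.601,\,0.5)$ has $k=6$.

## V. Discussion and outlook

We have shown that spatially resolved certification does not require filling the coincidence image. At any fixed mean violation, the optimal test works when almost every cell is empty. For very weak violations it saves a factor of order $\ln^3K$ over estimating each cell, and no larger saving is possible. Quantum memories and collective measurements leave all of these scalings unchanged.

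The tests establish that the field contains cells whose states are entangled, or can violate the CHSH inequality. They do not reconstruct the map, which requires data in every cell, and they are not loophole-free Bell tests. Table I is a calculation within the model of Sec. II, and no experiment or simulation is reported here.

The lower bounds concern fields that can vary independently between cells, as with parallel fibers. Smoothness, or one unitary shared by all cells containing a given pixel, may permit further savings. The upper bounds hold regardless of such structure.

The values of $\varepsilon_k$ beyond the first CHSH steps remain to be found, as does the analogue of the table in Theorem 3 for polarized beams. On the experimental side, the test of Sec. IV B needs only time-stamped coincidences in the three standard polarization bases, so it can be applied with existing cameras.
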